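\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\def\eps{\varepsilon}
\def\opt{\mathsf{opt}}

\title{Dynamic geometric set cover and hitting set by splicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study geometric set cover and hitting set under insertions and deletions of both points and ranges.
Agarwal, Chang, Suri, Xiao, and Xue showed that a $(1+\eps)$-approximate interval set cover can be maintained in $O(n^\alpha/\eps)$ amortized time per update, and $O(1)$-approximate set covers and hitting sets for quadrants and unit squares in $O(n^{1/2+\alpha})$ amortized time, for every constant $\alpha>0$.
We give a short proof of these results.
It uses a balanced tree in which the solution at a node is spliced together from the solutions at its two children.
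The proof also yields stronger, worst-case bounds: $O(\log^3 n/\eps)$ for intervals, and $O(\log^4 n)$ for quadrants and unit squares.
For the latter, the best previous bound known to us is $2^{O(\sqrt{\log n})}$ amortized.
\end{abstract}

\section{Introduction}
Let $S$ be a set of points and $\mathcal{R}$ a family of geometric ranges.
A \emph{set cover} is a subfamily of $\mathcal{R}$ whose union contains $S$, and a \emph{hitting set} is a subset of $S$ that meets every range.
In the \emph{fully dynamic} setting, points and ranges are inserted and deleted, and a nearly smallest solution must be available after every update.

The difficulty is that deleting a single range can raise the optimum from $1$ to $\Omega(n)$, so large parts of the new solution must have been prepared in advance.
We show that, for intervals, quadrants, and unit squares, they can be prepared in an ordinary augmented search tree.

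\subsection{Related work}
The first sublinear update times for these problems are due to Agarwal, Chang, Suri, Xiao, and Xue~\cite{ACSXX}.
Their main results (Theorems~5 and~13 and Corollary~14 of the arXiv version) are the two bounds quoted in the abstract.
They are proved by bootstrapping: a given data structure is run on the cells of a periodically rebuilt partition, and an output-sensitive algorithm takes over when the optimum is small.
With a second framework, local modification, the same authors obtained $\widetilde{O}(1/\eps)$ amortized time for interval hitting set, and $\widetilde{O}(1)$ for quadrants and unit squares when only the objects to be covered or hit can change.

The closest later work is by Chan, He, Suri, and Xue~\cite{CHSX}.
They refined the recursion of~\cite{ACSXX} to get $O(\log^3 n/\eps)$ amortized time for interval set cover.
For quadrants and unit squares they reached $2^{O(\sqrt{\log n})}$ by recursing on the rows, columns, and cells of a grid.
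Arbitrary squares are treated in~\cite{CH,CHSX}.
For covering by a fixed family of boxes, Khan et al.~\cite{KLRSW} obtained polylogarithmic update time with a polylogarithmic approximation factor.

Several of our ingredients are borrowed.
Keeping concatenable lists at the nodes of a search tree is the method of Overmars and van Leeuwen~\cite{OvL}; persistent lists serve a related purpose in the work of Gawrychowski and Janczewski on increasing subsequences~\cite{GJ}.
From~\cite{ACSXX} we take the reductions to quadrants, the observation that $O(1)$ quadrants can replace all those crossing a cell, and the idea of charging an additive error to a long greedy run.
Merging adjacent regions whose optimum is too small appears in dynamic interval scheduling~\cite{CMR}.
The recursion in Section~\ref{sec-nosol} is a two-sided version of a folklore method for counting prefix maxima in a segment tree.

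\subsection{Our results}
We use the model of~\cite{ACSXX}.
After each update, the data structure either correctly declares that no solution exists, or stores a solution $X$, possibly a multiset, that supports three queries:
\begin{itemize}\itemsep=0pt
\item \textbf{Size:} return $|X|$ in $O(1)$ time.
\item \textbf{Membership:} return the multiplicity in $X$ of a given object in $O(\log |X|)$ time.
\item \textbf{Reporting:} list $X$ in $O(|X|)$ time.
\end{itemize}
We write $n$ and $n_0$ for the current and initial sizes of the instance, and $\opt$ for its current optimum.
We assume $0<\eps\le 1$, and $\widetilde{O}$ suppresses polylogarithmic factors.

Our bounds are listed in Table~\ref{tab}.
They imply every entry in the table of results of~\cite{ACSXX}, for both frameworks.
The proof needs no bootstrapping, no periodic reconstruction of the solution, and no output-sensitive algorithm for general quadrants.
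It also uses the same $\eps$ at every level of the tree.
Its only outside tools are balanced search trees and orthogonal range counting.

\begin{table}[h]
\centering
\renewcommand\arraystretch{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Range} & \textbf{Problem} & \textbf{Approx.\ factor} & \textbf{Update time}\\ \hline
Interval & Set cover, hitting set & $1+\eps$ & $O(\log^3 n/\eps)$\\ \hline
Quadrant & Hitting set & $8$ & $O(\log^3 n)$\\ \hline
Quadrant & Set cover & $12$ & $O(\log^4 n)$\\ \hline
Unit square & Set cover, hitting set & $48$ & $O(\log^4 n)$\\ \hline
\end{tabular}
\caption{All data structures are deterministic and fully dynamic, and are built in $\widetilde{O}(n_0)$ time. Update times are worst-case.}
\label{tab}
\end{table}

\paragraph{Organization.}
Section~\ref{sec-prelim} sets up the tree, Section~\ref{sec-overview} explains the idea, and Section~\ref{sec-splice} carries it out, first for intervals and then in the plane.
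Two routine proofs are placed in the appendix.

\section{Preliminaries}\label{sec-prelim}

\paragraph{Items.}
All ranges are closed and axis-parallel, and every problem will be reduced to quadrant set cover.
A quadrant is \emph{east} or \emph{west}, and \emph{north} or \emph{south}, according to the directions in which it extends; this gives four \emph{types}.
The \emph{items} of an instance are its points and its quadrants, a quadrant being located at its vertex.
The \emph{height} of an item is its $y$-coordinate.

We assume that the items have distinct $x$-coordinates and distinct heights.
This is no restriction, since we only compare coordinates, and the following rule breaks ties without changing any containment.
In the $x$-order, put east quadrants before points and points before west quadrants.
In the $y$-order, put north quadrants before points and points before south quadrants.
Break the remaining ties by insertion time.

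\paragraph{The tree.}
We keep the items, sorted by $x$-coordinate, at the leaves of an AVL tree.
The points and quadrants \emph{of} a node $v$ are those in its subtree.
We write $\ell$ and $r$ for the left and right children of $v$, and $d(v)$ for the length of a longest path from $v$ down to a leaf.
Each node stores its leftmost and rightmost items, along with further data that depend only on its subtree.
An update, including rotations, changes the subtrees of $O(\log n)$ nodes, and we recompute their data bottom-up.
It therefore suffices to compute the data of $v$ when those of its descendants are known.

\paragraph{Standard data structures.}
We use two known facts.
\begin{itemize}\itemsep=0pt
\item A list of length $m$, stored in a balanced tree with $O(1)$ subtree aggregates, can be searched, split, and concatenated in $O(\log m)$ time. With path copying, these operations leave their operands intact~\cite{BFS,ST}. All our lists are stored this way, so a contiguous part of a child's list can be copied in $O(\log n)$ time.
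\item A planar point set can be maintained in $O(\log^2 n)$ worst-case time per update so that the points in a query rectangle can be counted in $O(\log^2 n)$ time~\cite{WL}. In Section~\ref{sec-2d} we keep $S$ in such a structure, and update it before the tree.
\end{itemize}

\section{An overview of the framework}\label{sec-overview}
Each node stores a solution for its own items, as a list sorted by height.
The two children of a node interact in a very limited way.
Among the points of $r$, a west quadrant of $\ell$ contains none, and an east quadrant of $\ell$ contains all those above or all those below some height.
The same holds with the sides exchanged.
So the children's lists remain usable on $O(1)$ ranges of heights, and we can \emph{splice} these pieces together.

We only have to keep the losses at the seams from accumulating.
For intervals, we pay for each seam with a run of greedy steps.
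For quadrants, we delete each seam that is not needed.

\section{The framework: Splicing}\label{sec-splice}

\subsection{Warm-up: 1D set cover and hitting set for intervals}\label{sec-1d}
Both interval problems are special cases of set cover by southeast quadrants.
For set cover, map a point $s$ to $(s,s)$ and an interval $[a,b]$ to the southeast quadrant with vertex $(a,b)$.
For hitting set, map $[a,b]$ to the point $(b,a)$ and $s$ to the southeast quadrant with vertex $(s,s)$.
So in this subsection all quadrants are southeast.

An item \emph{dominates} a point if it lies weakly to the left of it and weakly above it.
Thus a quadrant dominates exactly the points it contains, and a point dominates itself.
Suppose some point of $v$ is higher than $h$, and let $p$ be the leftmost such point.
The \emph{greedy choice} $g_v(h)$ is the highest item of $v$ that dominates $p$.
It dominates all points of $v$ that are higher than $h$ and not higher than $g_v(h)$.
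If it is a point, then it is $p$ itself, and no quadrant of $v$ contains $p$.

\paragraph{The data structure.}
Let $k=\lceil 1/\eps\rceil$.
Each node $v$ stores a list $C(v)=(q_1,\dots,q_m)$ of its items, with heights $h_1<\dots<h_m$; put $h_0=-\infty$.
At a leaf, the list consists of the point stored there, or is empty if the leaf stores a quadrant.
At an internal node it is built as follows, with $h$ always denoting the height of the current last entry ($-\infty$ if there is none).
\begin{enumerate}\itemsep=0pt
\item Start with a copy of $C(\ell)$.
\item Append $g_v(h)$ repeatedly, until $k\,d(v)$ entries have been appended or no point of $v$ is higher than $h$.
\item If some point of $v$ is still higher than $h$, append the entries of $C(r)$ that are higher than $h$.
\end{enumerate}
For the analysis, we call the first entry appended in Step~3 a \emph{seam}.
Entries copied from seams are also seams.

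\paragraph{Correctness.}
We first check that the lists behave like greedy solutions away from the seams.

\begin{lemma}\label{lem-chain}
Every list $C(v)$ has the following properties.
\begin{enumerate}\itemsep=0pt
\item[\textnormal{(C1)}] Each $q_i$ dominates the points of $v$ with height in $(h_{i-1},h_i]$, and no point of $v$ is higher than $h_m$.
\item[\textnormal{(C2)}] If $q_i$ is a point, then no quadrant of $v$ contains it.
\item[\textnormal{(C3)}] If $q_i$ is not a seam, then $q_i=g_v(h_{i-1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction; leaves are immediate.
The entries of Step~1 lie to the left of all items of $r$.
Hence they dominate the points of $r$ in their height ranges, and the items of $r$ affect neither (C2) nor (C3) for them.
The entries of Step~2 are greedy choices, for which the properties were noted above.

If Step~3 is executed, then Step~2 appended at least one entry.
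The first one dominates a point of $r$, since no point of $\ell$ is higher than the end of $C(\ell)$.
It is therefore at least as high as every item of $\ell$.
Above this height $v$ and $r$ have the same items, so the entries of Step~3 inherit the properties from $C(r)$.
The only change is that the height range of the first of them may shrink, and that entry is a seam.
\end{proof}

\begin{lemma}\label{lem-seams}
Give each seam the score $-k$ and every other entry the score $1$.
Then $C(v)$ has total score at least $0$, and every suffix of $C(v)$ has score at least $-k\,d(v)$.
\end{lemma}
\begin{proof}
Again we use induction, and leaves are immediate.
The part appended in Step~3, if present, is a seam followed by a suffix of $C(r)$.
So each of its suffixes has score at least $-k-k\,d(r)\ge -k\,d(v)$.
It is preceded by $k\,d(v)$ entries of score $1$.
Hence, whether or not Step~3 is executed, the part that follows $C(\ell)$ has nonnegative score, and its suffixes have score at least $-k\,d(v)$.
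Both claims now follow from the corresponding claims for $C(\ell)$.
\end{proof}

Consider the list at the root.
If it contains a point, then there is no set cover, by (C2).
Otherwise it is a set cover, by (C1).
For each entry $q_i$ that is not a seam, let $p_i$ be the leftmost point higher than $h_{i-1}$.
By (C3), every quadrant containing $p_i$ has height at most $h_i$, so it contains no $p_j$ with $j>i$.
Thus at most $\opt$ entries are not seams.
By Lemma~\ref{lem-seams}, at most $\opt/k\le\eps\cdot\opt$ entries are seams.

\paragraph{Time analysis.}
Let each node also store its highest point and its highest item.
Then $g_v(h)$ is found in $O(\log n)$ time: descend to $p$, and take the highest item among $p$ and the subtrees hanging to the left of the path.
So a list is built in $O(k\log^2 n)$ time, and an update takes $O(k\log^3 n)$ time.
Step~2 appends each item of $v$ at most once, so the initial construction takes $O(n_0\log^2 n_0)$ time, regardless of $\eps$.

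Each list records, as aggregates, its length and its number of points.
The solution is a balanced tree sorted by height, so the three queries take the required times.
We have proved the following.

\begin{theorem}\label{thm-1d}
Interval set cover, interval hitting set, and set cover by southeast quadrants admit fully dynamic $(1+\eps)$-approximate data structures with $O(\log^3 n/\eps)$ worst-case update time and $\widetilde{O}(n_0)$ construction time.
\end{theorem}

\subsection{2D set cover and hitting set for quadrants and unit squares}\label{sec-2d}
As in~\cite{ACSXX}, it is enough to solve quadrant set cover.
The appendix contains a proof of the reductions.

\begin{lemma}\label{lem-red}
Suppose quadrant set cover admits a $c$-approximate data structure with $\widetilde{O}(n_0)$ construction time and nondecreasing update time $t(n)$.
Then unit-square set cover, unit-square hitting set, and quadrant hitting set admit $4c$-approximate data structures with $\widetilde{O}(n_0)$ construction time and $O(t(n)+\log n)$ update time.
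For quadrant hitting set, the given structure only needs to handle southeast quadrants.
\end{lemma}

\subsubsection{Splicing}
A \emph{band} is a half-open interval $[a,b)$ of heights, possibly unbounded.
A point is \emph{in} a band if its height is.
We take the $y$-projection of a quadrant of height $b$ to be $(-\infty,b)$ or $[b,\infty)$, which is harmless because no point has height $b$.
A quadrant \emph{meets} a band if its projection intersects the band, and \emph{spans} the band if its projection contains it.

Let $\pi_v(B)$ consist of the leftmost east quadrant and the rightmost west quadrant of $v$ that span $B$, whichever exist.
These cover every point in $B$ that lies in any quadrant of $v$ spanning $B$.
Call $B$ \emph{easy} for $v$ if $\pi_v(B)$ covers all points of $v$ in $B$, and \emph{hard} otherwise.
So $B$ is hard if and only if some point of $v$ in $B$ lies in no quadrant of $v$ spanning $B$.
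In particular, a band containing a hard band is hard.

\begin{lemma}\label{lem-hard}
If a set cover exists, then any family of disjoint bands that are hard for the root has at most $\opt$ members.
\end{lemma}
\begin{proof}
A hard band contains a point that lies in no quadrant spanning the band.
The quadrant covering this point in an optimal solution meets the band without spanning it, so its height lies in the band.
\end{proof}

\paragraph{Zones.}
Each node stores, for each of the four types, its \emph{longest} quadrant, the one with the largest $y$-projection.
The heights of the longest quadrants of $\ell$ and $r$ divide the $y$-axis into at most nine bands, the \emph{zones} of $v$.
If a quadrant of a child meets a zone, then that child's longest quadrant of the same type spans the zone.

In a zone $Z$, we call $r$ \emph{shaded} if an east quadrant of $\ell$ meets $Z$, and we call $\ell$ \emph{shaded} if a west quadrant of $r$ meets $Z$.
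The interaction between the children is then all or nothing:
\begin{quote}
$(*)$ If a child is shaded in $Z$, then its points in $Z$ all lie in one quadrant of its sibling that spans $Z$.
If it is unshaded, then none of them lies in any quadrant of its sibling.
\end{quote}

\paragraph{The data structure.}
Each node $v$ stores a list $E(v)$ of bands that partition the $y$-axis, with the following invariants.
\begin{enumerate}\itemsep=0pt
\item[(E1)] Each band $B$ \emph{carries} a subset of $\pi_v(B)$ that includes the east member, if there is one. This subset covers all points of $v$ in $B$ that lie in east quadrants of $v$.
\item[(E2)] The union of any two consecutive bands is hard for $v$.
\end{enumerate}
It also stores a list $W(v)$, whose definition and construction are the mirror images, with east and west exchanged.

To \emph{restrict} the list $E(w)$ to a band $Z$, keep the bands that intersect $Z$, replace the first and last of them by their intersections with $Z$, and let each such intersection $B$ carry all of $\pi_w(B)$.
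This preserves (E1) for $w$, because the quadrants carried before still span $B$.

At a leaf, $E(v)$ is a single band carrying nothing.
At an internal node it is built as follows.
\begin{enumerate}\itemsep=0pt
\item Concatenate the following lists, one for each zone $Z$:
\begin{enumerate}\itemsep=0pt
\item if $r$ is unshaded, $E(r)$ restricted to $Z$;
\item if $r$ is shaded and $\ell$ is not, $E(\ell)$ restricted to $Z$;
\item if both are shaded, the single band $Z$, carrying $\pi_v(Z)$.
\end{enumerate}
\item The finite endpoints of the first and last bands of these lists are the \emph{seams}; there are $O(1)$ of them.
Examine each seam once.
If the two bands currently adjacent to it have a union $B$ that is easy for $v$, replace them by $B$, carrying $\pi_v(B)$.
\end{enumerate}

\paragraph{Correctness.}
We check the invariants for $E(v)$; the argument for $W(v)$ is symmetric.

\begin{lemma}\label{lem-lists}
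Every list $E(v)$ satisfies \textnormal{(E1)} and \textnormal{(E2)}.
\end{lemma}
\begin{proof}
We use induction; leaves are immediate.
Let $B\subseteq Z$ be a band produced in Step~1.

In case (a), no east quadrant of $\ell$ meets $Z$, and east quadrants of $r$ contain no point of $\ell$.
So $v$ and $r$ have the same points to cover in $B$.
Moreover, $\pi_r(B)\subseteq\pi_v(B)$, and the two have the same east member, if any.
Thus (E1) is inherited from $r$.

In case (b), an east quadrant of $\ell$ spans $Z$ and no west quadrant of $r$ meets $Z$, so $\pi_v(B)=\pi_\ell(B)$.
Its east member covers all points of $r$ in $B$.
For the points of $\ell$, (E1) is inherited from $\ell$, by $(*)$.

In case (c), the east member of $\pi_v(Z)$ belongs to $\ell$ and the west member belongs to $r$, so together they cover all points of $v$ in $Z$.
Step~2 creates only easy bands $B$ carrying $\pi_v(B)$, so it preserves (E1).

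For (E2), consider after Step~1 a boundary between two bands that is not a seam.
Both bands were copied unchanged from the list of an unshaded child.
Their union is hard for that child, and hence for $v$, by $(*)$.
At a seam that survives, the union is hard when the seam is examined.
Merging bands only enlarges the unions at the remaining boundaries, so all of them stay hard.
\end{proof}

Our solution $X$ is the multiset of quadrants carried by the two lists at the root.
Suppose a set cover exists.
Then every point lies in an east or a west quadrant, so $X$ is a set cover by (E1).
By (E2), a list of $m$ bands yields $\lfloor m/2\rfloor$ disjoint hard bands, so Lemma~\ref{lem-hard} gives $m\le 2\,\opt+1$.
Each band carries at most two quadrants.
Hence, if $S\neq\emptyset$,
\[
|X|\le 4\,(2\,\opt+1)\le 12\,\opt .
\]
If $S=\emptyset$, each list is the single band $(-\infty,\infty)$, which no quadrant spans, and $X$ is empty.
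The queries are handled by the next lemma, proved in the appendix.

\begin{lemma}\label{lem-query}
With $O(1)$ aggregates in the lists, the three queries on $X$ take the required times whenever a set cover exists.
\end{lemma}

\paragraph{Time analysis.}
The longest quadrants of a node tell us in $O(1)$ time whether it has an east, or a west, quadrant spanning $B$.
So $\pi_v(B)$ is found by two descents from $v$.
The points of $v$ in $B$ that $\pi_v(B)$ misses are the points of $S$ in one rectangle, so a single counting query decides whether $B$ is easy.
All finite band endpoints are heights of quadrants, so the lists have length $O(n)$.
Building $E(v)$ and $W(v)$ takes $O(1)$ descents, counting queries, and list operations, for a total of $O(\log^2 n)$ time.

\subsubsection{Detecting the no-solution case}\label{sec-nosol}
It remains to decide whether a set cover exists.
Let $N_v(h)$ be the number of points of $v$ lower than $h$; it is given by one counting query.
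Let $u_v(h)$ be the number of these points that lie in no quadrant of $v$.
A set cover exists if and only if $u_{\mathrm{root}}(h)=0$ for a height $h$ above all items.

\begin{lemma}\label{lem-count}
With $O(1)$ additional numbers at each node, $u_v(h)$ can be evaluated in $O(\log^3 n)$ time.
The numbers at a node can be computed in $O(\log^3 n)$ time.
\end{lemma}
\begin{proof}
At a leaf, $u_v=N_v$.
For a zone $Z$ of an internal node $v$ and a child $w$, put
\[
f_{w,Z}=\begin{cases}
0 & \text{if $w$ is shaded in $Z$,}\\
N_w & \text{if $w$ is unshaded and no quadrant of $w$ meets $Z$,}\\
u_w & \text{otherwise.}
\end{cases}
\]
By $(*)$, as $h$ moves through $Z$, the function $f_{w,Z}$ increases exactly at the points of $w$ that lie in no quadrant of $v$.
Hence there is a constant $c_Z$ such that
\begin{equation}\label{eq-count}
u_v(h)=c_Z+f_{\ell,Z}(h)+f_{r,Z}(h)
\end{equation}
on $Z$, including its endpoints.
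We store these constants at $v$, and evaluate $u_v(h)$ recursively by applying~\eqref{eq-count} to the zone containing $h$.

Every node that receives a recursive call has a quadrant whose projection contains $h$.
Suppose three nodes $w_1,w_2,w_3$ of the same depth, in left-to-right order, receive calls, and consider this quadrant of $w_2$.
If it is east, then the right child of the lowest common ancestor of $w_2$ and $w_3$ is shaded in the zone containing $h$, so $w_3$ is never reached.
If it is west, then $w_1$ is never reached, by symmetry.
So there are at most two calls per depth, and an evaluation makes $O(\log n)$ counting queries.

The lowest zone has $c_Z=0$.
Each further constant is obtained from the previous one by equating the two expressions~\eqref{eq-count} at the common endpoint of the two zones.
This takes $O(1)$ evaluations at the children.
\end{proof}

\subsubsection{Putting everything together}
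All the data of a node, namely its longest quadrants, its two lists, and its constants $c_Z$, are computed in $O(\log^3 n)$ time.
An update recomputes $O(\log n)$ nodes and then evaluates $u_{\mathrm{root}}$ once.
The initial construction computes each node once.
This gives our main theorem.

\begin{theorem}\label{thm-2d}
Quadrant set cover admits a fully dynamic $12$-approximate data structure with $O(\log^4 n)$ worst-case update time and $\widetilde{O}(n_0)$ construction time.
\end{theorem}

Applying Lemma~\ref{lem-red} to Theorem~\ref{thm-2d}, and to Theorem~\ref{thm-1d} with $\eps=1$, gives the remaining rows of Table~\ref{tab}.

\begin{corollary}
Unit-square set cover and hitting set admit fully dynamic $48$-approximate data structures with $O(\log^4 n)$ worst-case update time.
Quadrant hitting set admits a fully dynamic $8$-approximate data structure with $O(\log^3 n)$ worst-case update time.
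All of them are built in $\widetilde{O}(n_0)$ time.
\end{corollary}

\begin{thebibliography}{99}\itemsep=0pt
\bibitem{ACSXX} P.~K. Agarwal, H.-C. Chang, S.~Suri, A.~Xiao, and J.~Xue. Dynamic geometric set cover and hitting set. In \emph{Proc.\ SoCG}, 2020. arXiv:2003.00202.
\bibitem{BFS} G.~E. Blelloch, D.~Ferizovic, and Y.~Sun. Just join for parallel ordered sets. In \emph{Proc.\ SPAA}, 2016.
\bibitem{CH} T.~M. Chan and Q.~He. More dynamic data structures for geometric set cover with sublinear update time. In \emph{Proc.\ SoCG}, 2021. arXiv:2103.07857.
\bibitem{CHSX} T.~M. Chan, Q.~He, S.~Suri, and J.~Xue. Dynamic geometric set cover, revisited. In \emph{Proc.\ SODA}, 2022. arXiv:2111.01196.
\bibitem{CMR} S.~Compton, S.~Mitrovi\'c, and R.~Rubinfeld. New partitioning techniques and faster algorithms for approximate interval scheduling. arXiv:2012.15002.
\bibitem{GJ} P.~Gawrychowski and W.~Janczewski. Fully dynamic approximation of LIS in polylogarithmic time. In \emph{Proc.\ STOC}, 2021. arXiv:2011.09761.
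\bibitem{KLRSW} A.~Khan, A.~Lonkar, S.~Rahul, A.~Subramanian, and A.~Wiese. Online and dynamic algorithms for geometric set cover and hitting set. In \emph{Proc.\ SoCG}, 2023. arXiv:2303.09524.
\bibitem{OvL} M.~H. Overmars and J.~van Leeuwen. Maintenance of configurations in the plane. \emph{J.\ Comput.\ Syst.\ Sci.}, 23(2):166--204, 1981.
\bibitem{ST} N.~Sarnak and R.~E. Tarjan. Planar point location using persistent search trees. \emph{Commun.\ ACM}, 29(7):669--679, 1986.
\bibitem{WL} D.~E. Willard and G.~S. Lueker. Adding range restriction capability to dynamic data structures. \emph{J.\ ACM}, 32(3):597--617, 1985.
\end{thebibliography}

\appendix
\section{Missing proofs}

\subsection{Proof of Lemma~\ref{lem-red}}
These reductions are those of~\cite{ACSXX}.

For unit-square set cover, divide the plane into half-open unit cells.
A unit square meets four cells, and agrees with a quadrant inside each of them.
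Run the given structure in each cell that meets a point or a square, and keep these cells in a search tree.
An update affects at most four cells.
A set cover exists if and only if one exists in every cell.
The optima of the cells sum to at most $4\,\opt$, so the multiset union of their solutions is $4c$-approximate.

We maintain the number of cells without a solution, the total size of the solutions, and a linked list of the cells with nonempty solutions.
Each square keeps pointers to its four quadrants.
The size is then available directly, reporting traverses the linked list, and a membership query reduces to four such queries in cells.

Unit-square hitting set is the same problem with the roles exchanged: a point $p$ lies in the unit square centered at $q$ if and only if $q$ lies in the unit square centered at $p$.

For quadrant hitting set, treat the four types separately and take the multiset union of the four solutions.
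Each of the four optima is at most $\opt$.
By reflection, it suffices to hit northwest quadrants.
A point $p$ lies in the northwest quadrant with vertex $q$ if and only if $q$ lies in the southeast quadrant with vertex $p$, so this is set cover by southeast quadrants.
Queries are passed to the four structures.
\qed

\subsection{Proof of Lemma~\ref{lem-query}}
Each node of a list's search tree records, for each type, the number of quadrants of that type carried in its subtree, and the last of them in list order.
This answers size queries.
Each list at the root has at most $2\,\opt+1\le 2|X|+1$ bands, so a traversal reports $X$ in $O(|X|)$ time, and the search trees have depth $O(\log|X|)$.

For membership, suppose that a band $B$ and a higher band $B'$ of the same list carry southeast quadrants $Q$ and $Q'$, respectively.
Then $Q'$ also spans $B$.
Since $Q$ is the leftmost east quadrant spanning $B$, either $Q=Q'$ or $Q$ is to the left of $Q'$.
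By symmetry, the carried quadrants of each type appear in monotone $x$-order along each list.
The number of copies of a given quadrant in a list is therefore a difference of two ranks in a sorted subsequence, and the aggregates give each rank in one descent.
\qed

\end{document}
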